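\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\En}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[Elliptic hypergeometric series with an arbitrary base]
{Elliptic hypergeometric series with an arbitrary base:\\
radius of convergence and boundary behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the radius of convergence of a non-terminating elliptic hypergeometric series for every
base $q$, with no arithmetic or geometric restriction on the parameters. This solves a problem
of Krotkov and Spiridonov and gives the elliptic Hardy--Littlewood theorem in its general form.
For every $q$ whose powers are dense on the elliptic curve, we prove that the very-well-poised
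series ${}_{r+1}V_r$, $r\geq 8$, diverges for almost all parameters and converges for a dense
set of them. We also show that the six ${}_{10}V_9$-series with base $q$ in the residue
expansion of the elliptic beta integral cannot converge simultaneously in the regime
proposed for them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Small divisors entered the theory of hypergeometric series with the work of Hardy and
Littlewood \cite{HL}. They proved that for $|q|=1$, $q$ not a root of unity, the series
$\sum z^n/(q;q)_n$ has the radius of convergence $\liminf |1-q^n|^{1/n}$. Driver, Lubinsky,
Petruska and Sarnak \cite{DLPS,Petr} discovered that an extra parameter on the unit circle can
make the radius behave very irregularly. Oshima \cite{Osh} computed the radius of the general
${}_r\phi_s$-series for badly approximable rotation numbers and suitably restricted parameters.

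For elliptic hypergeometric series \cite{FT,Sp1} small divisors cannot be avoided by moving $q$
off the unit circle. The ratio of consecutive terms is an elliptic function evaluated at the
points $q^n$ of the compact curve $\CC^\times/p^\ZZ$, and for generic $q$ these points come
arbitrarily close to all its zeros and poles. Krotkov and Spiridonov \cite[Theorem 5]{KS} found
the radius of convergence when the points $q^n$ lie on one closed geodesic and the free
parameters lie off it. They also allowed the factor $\theta(q;p;q)_n$ in the denominator, under
the Hardy--Littlewood condition. Spiridonov \cite{Sp2} extended this to finite unions of
geodesics and corrected the formula of \cite{KS} for the very-well-poised series. The bases
covered in these works form a set of measure zero.

Three questions were left open. The first, posed in both \cite{KS} and \cite{Sp2}, is to treat
a general base $q$. The second \cite{Sp2} is whether the series ${}_{r+1}V_r$ converges when its
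radius of convergence equals $1$. The third \cite{Sp2} is whether the parameters of the elliptic
beta integral can be chosen so that all the ${}_{10}V_9$-series in its residue expansion
converge.

We answer the first question in full. Theorem 3 gives the radius for every $q$ and all
admissible parameters. It rests on a uniform asymptotic formula for the elliptic Pochhammer
symbol (Theorem 2), in which the Weyl average is corrected by an explicit resonance term.
For generic $q$ and generic parameters the radius of the ${}_{r+1}V_r$-series turns out to be
exactly $1$, so the second question concerns the typical situation. Theorem 7 shows that the
series then diverges. This is proved for all parameters off the geodesics in the setting of
\cite{KS,Sp2}, and for almost all parameters for each of the remaining bases. Proposition 9
shows that ``almost all'' cannot be replaced by ``all''. The third question has a negative
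answer in the setting of \cite{Sp2} (Corollary 10). We do not decide the behaviour on the circle
of convergence for every individual choice of parameters, and we do not consider analytic
continuation in $z$.

Several ideas come from the one-dimensional theory. Comparing an orbit with a nearby finite
subgroup and isolating the smallest factor is standard for trigonometric products, see
\cite{HL,Lub,AJ}. Criteria of the kind given in Corollary 4(a) are known on the circle for
singularities at rational points \cite{BS}. Lemma 5 is an easy consequence of Lubinsky's method
of cotangent sums \cite{Lub} (see also \cite{AB}), and Proposition 9 is in the spirit of the
examples in \cite{DLPS,Petr}. The Denjoy--Koksma inequality fails on the two-dimensional torus
\cite{Yoc}, and Lemma 6 serves as a substitute for it. Its proof combines two classical devices:
H.~Bohr's inequality for functions with a spectral gap, and positivity of the energy of a
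smoothed Green function, as in Elkies' lemma \cite{Lang}.

\section{Elliptic hypergeometric series and the Green function}

Let $p=e^{2\pi i\tau}$, $\tau_2:=\im\tau>0$, and
$$
\theta(u;p)=\prod_{j=0}^\infty(1-up^j)(1-u^{-1}p^{j+1}),\qquad
\theta(u;p;q)_n=\prod_{j=0}^{n-1}\theta(uq^j;p).
$$
We study the balanced series
\begin{equation}
f(z)=\sum_{n=0}^\infty c_nz^n,\qquad
c_n=\prod_{k=0}^r\frac{\theta(t_k;p;q)_n}{\theta(w_k;p;q)_n},\qquad
\prod_{k=0}^rt_k=\prod_{k=0}^rw_k,
\label{f}\end{equation}
and denote its radius of convergence by $R$. The choice $w_0=q$ gives the
${}_{r+1}E_r$-series. The parameters are called \emph{admissible} if none of the theta functions
in \eqref{f} vanishes, so that the series is defined and does not terminate. This is assumed
unless we vary the parameters.

Put $\Gamma=\ZZ+\tau\ZZ$ and $\TT=\CC/\Gamma$, and write $\|x\|$ for the distance from $x$ to
$\Gamma$. We use additive variables
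$$
q=e^{2\pi i\alpha},\qquad t_k=e^{2\pi ix_k},\qquad w_k=e^{2\pi iy_k}.
$$
If $\alpha$ has finite order $b$ in $\TT$, then $c_{n+b}=c_bc_n$ and $R=|c_b|^{-1/b}$, as noted
in \cite{KS}. From now on $\alpha$ is an arbitrary point of infinite order. The letters $C,c$
denote positive constants that may change from line to line.

With $B_2(s)=s^2-s+\frac16$, define
$$
g(x)=\log|\theta(e^{2\pi ix};p)|-\ell(x),\qquad
\ell(x)=\pi\tau_2B_2\Big(\frac{\im x}{\tau_2}\Big).
$$
This is the classical Green function of $\TT$. It is $\Gamma$-periodic because
$\theta(pu;p)=-u^{-1}\theta(u;p)$, and it has mean zero by Jensen's formula. It is smooth away
from $0$, the difference $g(x)-\log|x|$ is smooth near $0$, and
$\Delta g=2\pi(\delta_0-1/\tau_2)$. Hence its Fourier series is
\begin{equation}
g(x)\sim-\sum_{\xi\in\Gamma^*\setminus\{0\}}\frac{e^{2\pi i\xi\cdot x}}{2\pi\tau_2|\xi|^2},
\qquad \Gamma^*=\frac{i}{\tau_2}\Gamma,\quad \xi\cdot x=\mathrm{Re}(\bar\xi x).
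\label{fourier}\end{equation}
Set $S_n(x)=\sum_{j=0}^{n-1}g(x+j\alpha)$. By the balancing condition the sum
$\sum_k(\ell(x_k+j\alpha)-\ell(y_k+j\alpha))$ does not depend on $j$, and we get the identity
\begin{equation}
\log|c_n|=n\mu+\sum_{k=0}^r\big(S_n(x_k)-S_n(y_k)\big),\qquad
\mu=\sum_{k=0}^r\frac{\log^2|t_k|-\log^2|w_k|}{4\pi\tau_2}.
\label{cn}\end{equation}

Let $G$ be the closure of $\ZZ\alpha$ in $\TT$. Either $G=\TT$, which is the case for almost
all $q$, or for some integers $(N,M)\neq(0,0)$
$$
G=\{x:\varphi(x)\in\ZZ\},\qquad \varphi(x)=\im\big((N+M\bar\tau)x\big)/\tau_2 .
$$
In the second case $G$ consists of $\gcd(N,M)$ parallel circles. Let
$g_G(x)=\int_Gg(x+y)\,dy$, the measure being the normalized Haar measure. This is a continuous
function, obtained from \eqref{fourier} by keeping the characters that are trivial on $G$.
Therefore
\begin{equation}
g_G=0\quad\text{if }G=\TT,\qquad
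g_G(x)=-\frac{\pi\tau_2}{|N+M\tau|^2}B_2(\{\varphi(x)\})\quad\text{otherwise},
\label{gG}\end{equation}
where $\{s\}$ is the fractional part. We define the \emph{Weyl radius} $R_0$ by
\begin{equation}
\log R_0^{-1}=\mu+\sum_{k=0}^r\big(g_G(x_k)-g_G(y_k)\big).
\label{R0}\end{equation}
When $G$ is a single circle, this is the expression in \cite[Theorem 5]{KS}.

\section{The radius of convergence}

For $n\geq1$ let
$$
\delta=\min_{1\leq j\leq n}\|j\alpha\|,
$$
and let $Q=Q(n)$ be the least index at which the minimum is attained. Since $\alpha$ has
infinite order, $\delta>0$ and $Q\to\infty$ as $n\to\infty$. For $x\in\TT$ let
$$
d=d_n(x)=\min_{0\leq j<n}\|x+j\alpha\|,
$$
let $j_0$ be the least index at which this minimum is attained, and let $m=m_n(x)$ be the number
of $j\in[0,n)$ with $j\equiv j_0 \pmod Q$. Thus
$$
n/(2Q)\leq m\leq 2n/Q,\qquad (m-1)Q\leq n .
$$
Writing $\log_-s=\min(\log s,0)$, we define the \emph{resonance term}
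\begin{equation}
\Lambda_n(x)=\log_-d+(m-1)\log_-(d+m\delta)\leq0 .
\label{Lambda}\end{equation}
Its first part records the closest approach of the orbit to the zero of the theta function.
Its second part records the near repetitions of this approach with period $Q$.

Choose $v\in\CC$ with $v\equiv Q\alpha \pmod\Gamma$ and $|v|=\delta$, and put
$\alpha'=\alpha-v/Q$. Then $Q\alpha'\in\Gamma$. The order of $\alpha'$ in $\TT$ is exactly $Q$,
because an order $Q'<Q$ would give $\|Q'\alpha\|\leq Q'\delta/Q<\delta$. So the lattice
$\Gamma'=\Gamma+\ZZ\alpha'$ has covolume $\tau_2/Q$ and is contained in $Q^{-1}\Gamma$.
Consider the counting function
$$
\Nc(\rho)=\#\{0\leq j<n:\ \|x+j\alpha\|\leq\rho\}.
$$

\medskip
\textbf{Lemma 1}. For $0<\rho\leq1$ one has $\Nc(\rho)\leq C(n/Q+n\rho)$, where $C$ depends only
on $\tau$. If $\rho<\delta/2$, then $\Nc(\rho)\leq1$.

\smallskip
\noindent\textit{Proof}. The points $x+j\alpha$, $0\leq j<n$, are at mutual distances at least
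$\delta$, which gives the second claim.

A disc of radius $3\rho$ contains at most $C(1+Q\rho)$ points of $\Gamma'$. If these points are
collinear, this holds because their spacing is at least $c/Q$. If there are $k$ of them and they
are not collinear, their convex hull splits into at least $k-2$ lattice triangles of area at
least $\tau_2/(2Q)$, whence $k\leq 2+CQ\rho^2$.

Let $\rho\geq\delta/2$. For $0\leq j<Q$ the point $j\alpha$ is within $\delta\leq2\rho$ of
$j\alpha'$, and the points $j\alpha'$ are distinct in $\TT$. Hence any $Q$ consecutive indices
contribute at most $C(1+Q\rho)$ to $\Nc(\rho)$. The range $[0,n)$ is covered by at most $2n/Q$
such blocks. \hfill$\Box$

\medskip
\textbf{Theorem 2}. For every $\alpha$ of infinite order, as $n\to\infty$,
\begin{equation}
S_n(x)=ng_G(x)+\Lambda_n(x)+o(n),
\label{asympt}\end{equation}
uniformly over all $x\in\TT$ with $d_n(x)>0$.

\smallskip
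\noindent\textit{Proof}. Fix $0<\varepsilon<1$ and put
$\psi_\varepsilon(x)=\log^+(\varepsilon/\|x\|)$. The function $g+\psi_\varepsilon$ is continuous
on $\TT$. By Weyl's theorem its averages along $x+j\alpha$ converge to its mean over $x+G$,
uniformly in $x$. The mean of $\psi_\varepsilon$ over $x+G$ is $O(\varepsilon)$ uniformly in $x$,
since $G$ is $\TT$ or a finite union of circles. Moreover,
$$
\sum_{j=0}^{n-1}\psi_\varepsilon(x+j\alpha)=\int_0^\varepsilon\Nc(\rho)\frac{d\rho}{\rho}.
$$
Let $\rho_0=\frac1{5Q}\min_{\lambda\in\Gamma\setminus\{0\}}|\lambda|$, which is less than
$\varepsilon$ for large $n$. By Lemma 1 the part of the integral over $[\rho_0,\varepsilon]$ is
$O(\varepsilon n+(n/Q)\log2Q)$. Since $Q\to\infty$ and $\varepsilon$ is arbitrary, it remains to
prove that
\begin{equation}
J:=\int_0^{\rho_0}\Nc(\rho)\frac{d\rho}{\rho}=-\Lambda_n(x)+O\Big(\frac nQ\log2Q\Big).
\label{J}\end{equation}
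We shall use the obvious relation $\log^+(\rho_0/s)=-\log_-s+O(\log2Q)$, $s>0$, and the
following observation.

\smallskip
$(*)$ \emph{Let $|j-j'|\delta\leq Q\rho_0$. If both $j$ and $j'$ are counted by $\Nc(\rho_0)$,
then $j\equiv j'\pmod Q$. If $j-j'=iQ$ with $i\in\ZZ$, then $\|(j-j')\alpha\|=|i|\delta$.}
\smallskip

Indeed, in the first case $\|(j-j')\alpha'\|\leq3\rho_0$, whereas nonzero vectors of $\Gamma'$
have length at least $5\rho_0$. In the second case $(j-j')\alpha\equiv iv$ and $|iv|\leq\rho_0$.

Suppose first that $n\delta\leq Q\rho_0$. By $(*)$ only the indices $j_0+iQ$ contribute to $J$.
Here $i$ runs over an interval $I$ of $m$ integers containing $0$. Put
$d^{(i)}=\|x+(j_0+iQ)\alpha\|$. Then $\max(d,|i|\delta-d)\leq d^{(i)}\leq d+|i|\delta$, so that
$$
\frac{|i|}{3m}(d+m\delta)\leq\frac{d+|i|\delta}3\leq d^{(i)}\leq d+m\delta .
$$
Since $\sum_{i\in I\setminus\{0\}}\log(3m/|i|)=O(m)$, we obtain
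$$
J=\sum_{i\in I}\log^+\frac{\rho_0}{d^{(i)}}
=\log^+\frac{\rho_0}d+(m-1)\log^+\frac{\rho_0}{d+m\delta}+O(m),
$$
which gives \eqref{J}.

Suppose now that $n\delta>Q\rho_0$. Then $m\delta>\rho_0/2$, and therefore
$\Lambda_n(x)=\log_-d+O(m\log2Q)$. For $\rho<\delta/2$ the function $\Nc(\rho)$ is the indicator
of $\rho\geq d$. For $\delta/2\leq\rho\leq\rho_0$, cover $[0,n)$ by at most
$2n\delta/(Q\rho_0)$ intervals of length $Q\rho_0/\delta$. By $(*)$ each of them contains at
most $1+2\rho/\delta\leq4\rho/\delta$ indices counted by $\Nc(\rho)$. Thus
$\Nc(\rho)\leq8n\rho/(Q\rho_0)$ in this range, and $J=\log^+(\rho_0/d)+O(n/Q)$. This gives
\eqref{J} again. \hfill$\Box$

\medskip
Substituting \eqref{asympt} into \eqref{cn} and applying the Cauchy--Hadamard formula, we obtain
the main result.

\medskip
\textbf{Theorem 3}. Let $q^n\notin p^\ZZ$ for all $n\geq1$. For arbitrary admissible parameters
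the radius of convergence $R\in[0,\infty]$ of the series \eqref{f} is
\begin{equation}
R=R_0\,\liminf_{n\to\infty}\exp\Big(\frac1n\sum_{k=0}^r\big(\Lambda_n(y_k)-\Lambda_n(x_k)\big)\Big),
\label{main}\end{equation}
where $R_0$ is given by \eqref{gG}, \eqref{R0} and $\Lambda_n$ by \eqref{Lambda}.

\medskip
To evaluate the lower limit, introduce for $x\notin-\ZZ_{\geq0}\alpha$ the exponents
$$
\gamma(x)=\limsup_{n\to\infty}\frac{-\log_-\|x+n\alpha\|}{n},\qquad
\beta=\gamma(\alpha)=\limsup_{n\to\infty}\frac{-\log_-\|n\alpha\|}{n}.
$$
Clearly $\gamma(x)=0$ for $x\notin G$. For every $\alpha$ the set $\{x:\gamma(x)>0\}$ has
Hausdorff dimension zero: each of its points lies, for some rational $\eta>0$, in infinitely
many of the discs $\|x+n\alpha\|<e^{-\eta n}$. For a similar reason $\beta=0$ for all $\alpha$
outside a set of Hausdorff dimension zero.

\medskip
\textbf{Corollary 4}.
\begin{itemize}
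\item[(a)] One has $\gamma(x)\leq\limsup(-\Lambda_n(x)/n)\leq2\gamma(x)$. In particular, Weyl's
relation $S_n(x)/n\to g_G(x)$ holds if and only if $\gamma(x)=0$.
\item[(b)] If $\gamma(x_k)=\gamma(y_k)=0$ for all $k$, then $R=R_0$.
\item[(c)] If $w_0=q$ and $\gamma$ vanishes at all the other parameters, then
\begin{equation}
R=R_0\,e^{-\beta}=R_0\liminf_{n\to\infty}\|n\alpha\|^{1/n}.
\label{EHL}\end{equation}
\item[(d)] If $\beta=0$, then for arbitrary admissible parameters
$$
R=R_0\liminf_{n\to\infty}\prod_{k=0}^r\big(d_n(y_k)/d_n(x_k)\big)^{1/n}.
$$
\item[(e)] If $p$, $q$ and all $t_k$, $w_k$ are algebraic numbers, then $R=R_0$.
\end{itemize}

\smallskip
\noindent\textit{Proof}. The lower bound in (a) follows from
$\Lambda_{n+1}(x)\leq\log_-\|x+n\alpha\|$. For the upper bound take $\gamma'>\gamma(x)$, so that
$d_n(x)\geq ce^{-\gamma'n}$ for all $n$, with some $c\leq 1$. Reducing $j_0$ modulo $Q$ shows that
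$d+m\delta\geq d_Q(x)$. Hence
$$
-\Lambda_n(x)\leq\gamma'n+(m-1)\gamma'Q+m\log(1/c)\leq2\gamma'n+o(n).
$$
This proves (a) and (b). For $x=\alpha$ we have $d=\delta=\|Q\alpha\|$ and $m=[n/Q]$, so
\begin{equation}
\frac nQ\log_-\|Q\alpha\|\leq\Lambda_n(\alpha)\leq\log_-\|n\alpha\| .
\label{Lalpha}\end{equation}
Therefore $\liminf\Lambda_n(\alpha)/n=-\beta$, which gives (c). If $\beta=0$, the second term of
\eqref{Lambda} is at most $(n/Q)\,|\log_-\|Q\alpha\||=o(n)$ in modulus, which gives (d).

For (e) we use Baker's theorem \cite{BW}. It states that for fixed nonzero algebraic numbers
$a_1,\ldots,a_s$ and integers $|b_i|\leq B$, $B\geq2$, the quantity
$|a_1^{b_1}\cdots a_s^{b_s}-1|$ is either zero or at least $B^{-C}$. For each $n$ there is an
integer $j=O(n)$ with $0<|t_kq^np^j-1|\leq C\|x_k+n\alpha\|$. Hence $\gamma(x_k)=0$, and in the
same way $\gamma(y_k)=0$. \hfill$\Box$

\medskip
Formula \eqref{EHL} is the elliptic Hardy--Littlewood theorem. It shows that the arithmetic
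condition $\beta=0$ imposed in \cite{KS} is necessary as well as sufficient for $R=R_0$ in the
setting considered there. For a generic base we have $G=\TT$, and for generic parameters the
answer is simply
$$
\log R^{-1}=\frac1{4\pi\,\im\tau}\sum_{k=0}^r\big(\log^2|t_k|-\log^2|w_k|\big).
$$

\section{Divergence on the boundary}

We now ask whether the terms of \eqref{f} tend to zero on the circle $|z|=R_0$. Atkinson's
recurrence theorem \cite{Atk} would give a negative answer for almost every simultaneous shift
of all the parameters. It does not apply to ${}_{r+1}E_r$, because the parameter $w_0=q$ is
fixed. We need times $n$ at which the particular sum $S_n(\alpha)$ is small in comparison with
the typical values of $S_n$.

In dimension one we use the Denjoy--Koksma inequality \cite{Her}. If $h$ is $1$-periodic and of
bounded variation, $a$ and $b\geq1$ are coprime integers and $|\vartheta-a/b|\leq b^{-2}$, then
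for all $s$
\begin{equation}
\Big|\sum_{j=0}^{b-1}h(s+j\vartheta)-b\int_0^1h\Big|\leq2\,\mathrm{Var}\,h .
\label{DK}\end{equation}

\medskip
\textbf{Lemma 5}. Let $\chi=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $P_k/Q_k$, and
let $\Pi_k=\prod_{j=1}^{Q_k}|2\sin\pi j\chi|$. Then $\liminf_k\Pi_k<\infty$.

\smallskip
\noindent\textit{Proof}. Put $\vartheta=P_k/Q_k$ and $\epsilon=Q_k\chi-P_k$, so that
$|\epsilon|<1/(a_{k+1}Q_k)$. For $0<j<Q_k$ there is no integer between $j\chi$ and $j\vartheta$.
The function $\log|\sin\pi s|$ is concave between integers, and
$\prod_{0<j<Q_k}|2\sin\pi j\vartheta|=Q_k$. Hence
$$
\log\Pi_k\leq\log(2\pi Q_k|\epsilon|)+\pi\epsilon\sum_{0<j<Q_k}\frac j{Q_k}\cot\pi j\vartheta
\leq C+C|\epsilon|\max_{J<Q_k}\Big|\sum_{j=1}^J\cot\pi j\vartheta\Big| .
$$
By the greedy algorithm, $J=\sum_{l<k}b_lQ_l$ with $0\leq b_l\leq a_{l+1}$ and
$\sum_{i\leq l}b_iQ_i<Q_{l+1}$. Split $[1,J]$ accordingly into blocks, in increasing order of
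$l$. In a block of length $Q_l$ we have $j<Q_{l+1}$, and therefore
$\mathrm{dist}(j\vartheta,\ZZ)\geq1/(2Q_{l+1})$. So we may replace $\cot\pi s$ by zero at smaller
distances from $\ZZ$. The resulting function is odd and has variation $O(Q_{l+1})$, and by
\eqref{DK} the block contributes $O(Q_{l+1})$. Summing over the blocks, we get
$$
\log\Pi_k\leq C+C\,a_{k+1}^{-1}\max_{1\leq l\leq k}a_l .
$$
If the partial quotients are bounded, this is bounded. Otherwise take those $k$ for which
$a_{k+1}$ exceeds all the preceding partial quotients. \hfill$\Box$

\medskip
\textbf{Lemma 6}. Let $G=\TT$. There are a constant $C$ and a sequence of integers $n\to\infty$
with $\|n\alpha\|\to0$ having the following property. For each $n$ in the sequence there exist a
number $\En\geq0$ and a continuous function $U$ on $\TT$ with mean zero such that
\begin{equation}
S_n\leq U+C,\qquad |U|\leq2\En+C,\qquad U(\alpha)\leq-\tfrac12\En+C .
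\label{good}\end{equation}

\smallskip
\noindent\textit{Proof}. For $\xi\in\Gamma^*$ put $\epsilon_\xi=\mathrm{dist}(\xi\cdot\alpha,\ZZ)$.
Since $G=\TT$, this is positive for $\xi\neq0$.

\smallskip
\emph{Step 1. Smoothing.} Fix a radial Schwartz function $\phi\geq0$ on $\CC$ with integral $1$,
such that $\hat\phi(\xi)$ is positive for $|\xi|<1$ and zero for $|\xi|\geq1$. (Take for
$\hat\phi$ the convolution square of a radial bump function.) For $K\in2^\ZZ$ let $g_K$ be the
convolution of $g$ with $K^2\phi(K\,\cdot)$. It is the trigonometric polynomial obtained by
inserting the factor $\hat\phi(\xi/K)$ into \eqref{fourier}, and it vanishes for small $K$.
The function $y\mapsto g(x+y)+\pi|y|^2/(2\tau_2)$ is subharmonic on $\CC$, so
\begin{equation}
g\leq g_K+CK^{-2}.
\label{submean}\end{equation}

Put $h_K=g_K-g_{K/2}$. The function $(\hat\phi(\xi)-\hat\phi(2\xi))/|\xi|^2$ is smooth and
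compactly supported. By Poisson summation,
$h_K(x)=\mathrm{const}+\sum_{\lambda\in\Gamma}H(K(x+\lambda))$ with a fixed Schwartz function
$H$. Majorize $|\nabla H|$ by a multiple $W$ of the convolution of $(1+|x|)^{-3}$ with
$\phi(x/2)$. Then $\hat W$ is bounded and supported in $|\xi|\leq\frac12$, and Poisson summation
gives
\begin{equation}
|\nabla h_K(x)|\leq\frac1{\tau_2K}\sum_{\xi\in\Gamma^*,\ |\xi|\leq K/2}\hat W(\xi/K)\,e^{2\pi i\xi\cdot x}.
\label{major}\end{equation}

\emph{Step 2. Two bounds for sums along the orbit.} Fix a Schwartz function $\sigma\geq0$ on
$\RR$ with integral $1$, positive on $[-1,1]$, whose Fourier transform is supported in
$(-\frac14,\frac14)$. For real $L\geq1$ put $\sigma_L(j)=L^{-1}\sigma(j/L)$. By Poisson
summation, $\sum_{j\in\ZZ}\sigma_L(j)e^{2\pi ijs}$ equals $1$ at $s=0$ and vanishes when
$\mathrm{dist}(s,\ZZ)\geq1/(4L)$. Its modulus is at most $1$. Summing \eqref{major} along the
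orbit with the weight $\sigma_L$, we obtain for all $x$
\begin{equation}
\sum_{|j|\leq L}|\nabla h_K(x+j\alpha)|\leq C\,\frac LK\,Z(K,L),
\label{abs}\end{equation}
where $Z(K,L)$ is the number of $\xi\in\Gamma^*$, zero included, with $|\xi|\leq K/2$ and
$\epsilon_\xi\leq1/(4L)$.

Suppose now that $\epsilon_\xi\geq1/L$ whenever $0<|\xi|\leq K$. We claim that for every finite
interval $I\subset\ZZ$
\begin{equation}
\Big|\sum_{j\in I}\nabla h_K(x+j\alpha)\Big|\leq C\,\frac LK .
\label{bohr}\end{equation}
Indeed, the hypothesis gives $\sum_j\sigma_L(j)\nabla h_K(y+j\alpha)=0$ for all $y$. So the
indicator $1_I$ of the range of summation can be replaced by $1_I-1_I*\sigma_L$, which is
$O\big((1+\mathrm{dist}(j,\partial I)/L)^{-2}\big)$. Now apply \eqref{abs}, with $Z(K,L)=1$, to
consecutive blocks of length $L$.

\smallskip
\emph{Step 3. The choice of $n$.} Put $A_\xi=|\xi|^{-2}\epsilon_\xi^{-1}$ for $\xi\neq0$. If
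these numbers are bounded, let $A$ be their supremum and let $X$ be any large number. If they
are unbounded, choose $\xi_*$ such that $A:=A_{\xi_*}$ is large and $A_\xi\leq A$ for
$0<|\xi|\leq|\xi_*|$, and put
$$
X=\frac{A|\xi_*|^2}4=\frac1{4\epsilon_{\xi_*}} .
$$
In this case both $A$ and $X$ can be made arbitrarily large. By Dirichlet's theorem there is an
integer $n$ with
$$
1\leq n\leq X,\qquad \|n\alpha\|\leq CX^{-1/2}.
$$
As $X\to\infty$ we have $\|n\alpha\|\to0$, hence $n\to\infty$. In both cases
\begin{equation}
\epsilon_\xi\geq\frac1{A|\xi|^2}\qquad\text{for }0<|\xi|\leq\sqrt{n/A}.
\label{gap}\end{equation}
Let $K_0\in2^\ZZ$ satisfy $\frac12\eta\sqrt X<K_0\leq\eta\sqrt X$, where the constant $\eta>0$
will be fixed below. Define
\begin{gather*}
U(x)=\sum_{j=0}^{n-1}g_{K_0}(x+j\alpha),\qquad
F(x)=\sum_{j=0}^{n-1}\Big(1-\frac jn\Big)g_{K_0}(x-j\alpha),\\
\Phi(x)=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)g_{K_0}(x+j\alpha).
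\end{gather*}
Comparison of the coefficients of $g_{K_0}(x+j\alpha)$ shows that
\begin{equation}
U(x+\alpha)=\Phi(x)+F(x+n\alpha)-F(x).
\label{fejer}\end{equation}
All Fourier coefficients of $\Phi$ are nonpositive. Hence $|\Phi|\leq\En$, where
$$
\En:=-\Phi(0)=\sum_{\xi\neq0}\frac{\hat\phi(\xi/K_0)}{2\pi\tau_2|\xi|^2}\,
\frac{\sin^2\pi n\epsilon_\xi}{n\sin^2\pi\epsilon_\xi}.
$$
Discarding some of the terms, we get
\begin{equation}
\En\geq cn\sum_{0<|\xi|\leq K_0/2,\ \epsilon_\xi\leq1/(4n)}\frac1{|\xi|^2}.
\label{energy}\end{equation}

\emph{Step 4. The increment of $F$.} Write $F=\sum_{K\leq K_0}F_K$ according to the
decomposition $g_{K_0}=\sum_{K\leq K_0}h_K$. Each $F_K$ is an average of sums of $h_K$ over
intervals. For $K\leq\sqrt{n/A}$ we apply \eqref{gap} and \eqref{bohr} with $L=AK^2$ and get
$|\nabla F_K|\leq CAK$. (If $AK^2<1$, then by \eqref{gap} there is no $\xi$ with
$0<|\xi|\leq K$, and $h_K=0$.) For the remaining $K\leq K_0$, inequality \eqref{energy} gives
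$Z(K,n)\leq1+C\En K^2/n$, so $|\nabla F_K|\leq C(n/K+\En K)$ by \eqref{abs}. Summing the
geometric progressions, we find $|\nabla F|\leq C(\sqrt{nA}+\En K_0)$. Therefore
$$
|F(x+n\alpha)-F(x)|\leq C_1\big(\sqrt{nA/X}+\eta\En\big),
$$
where $C_1$ does not depend on $\eta$. Fix $\eta=1/(4C_1)$.

In the bounded case $nA/X\leq A$, which is a constant. In the unbounded case
$\epsilon_{\xi_*}\leq1/(4n)$, and $|\xi_*|=2\sqrt{X/A}\leq K_0/2$ as soon as $A$ is large. Then
$\xi_*$ occurs in \eqref{energy}, so that $nA/X=4n/|\xi_*|^2\leq C\En$. In either case
$C_1\sqrt{nA/X}\leq\frac14\En+C$, and
$$
|F(x+n\alpha)-F(x)|\leq\tfrac12\En+C .
$$
Together with \eqref{fejer} this yields the last two inequalities in \eqref{good}. The first one
follows from \eqref{submean}, because $nK_0^{-2}\leq4\eta^{-2}$. \hfill$\Box$

\medskip
By a \emph{monomial family} we mean a family of series \eqref{f} in which $w_0=q$ and each of
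the other parameters is a constant multiple of a non-constant Laurent monomial in finitely many
independent variables $u_l\in\CC^\times$. The balancing condition is required to hold
identically. The general balanced ${}_{r+1}E_r$-series with $r\geq1$ is an example. Almost all
members of such a family are admissible.

\medskip
\textbf{Theorem 7}. Let $\alpha$ have infinite order. Then
$$
\limsup_{n\to\infty}|c_n|R_0^n>0,
$$
so that the series \eqref{f} diverges at every point with $|z|\geq R_0$, in each of the
following cases:
\begin{itemize}
\item[(i)] $G\neq\TT$ and all $x_k$, $y_k$ lie outside $G$, with the possible exception of
$y_0=\alpha$;
\item[(ii)] $G=\TT$, for almost every member of any monomial family.
\end{itemize}

\smallskip
\noindent\textit{Proof}. (i) Let $D=\gcd(N,M)$ and $\lambda=(N+M\tau)/D$. The identity component
of $G$ is the circle $\RR\lambda/\ZZ\lambda$, its cosets in $G$ are represented by
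$\alpha,2\alpha,\ldots,D\alpha$, and $D\alpha\equiv\chi\lambda$ with $\chi$ irrational. Take
$n=DQ_k$, in the notation of Lemma 5, and split $S_n$ according to the residue of the index
modulo $D$. The function $s\mapsto g(y+s\lambda)$ is smooth and $1$-periodic when $y$ is off the
identity component. So is $g(s\lambda)-\log|2\sin\pi s|$, and $\log|2\sin\pi s|$ has mean zero.
By \eqref{DK},
$$
S_n(x)=ng_G(x)+O(1)\quad(x\notin G),\qquad S_n(\alpha)=ng_G(\alpha)+\log\Pi_k+O(1).
$$
Thus $\log(|c_n|R_0^n)$ is $-\log\Pi_k+O(1)$ if $y_0=\alpha$, and it is $O(1)$ if $y_0\notin G$.
The claim follows from Lemma 5.

(ii) Write $u_l=e^{2\pi i\omega_l}$. By \eqref{cn},
$$
Y_n:=\log(|c_n|R_0^n)=\sum_{k=0}^rS_n(x_k)-\sum_{k=1}^rS_n(y_k)-S_n(\alpha).
$$
We regard $Y_n$ as a function of $\omega=(\omega_l)$ on a power of $\TT$, equipped with the Haar
probability measure $\mathsf P$. Each of $x_0,\ldots,x_r,y_1,\ldots,y_r$ is uniformly distributed
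on $\TT$; no independence will be needed. Let $n$ run through the sequence of Lemma 6, and let
$C$ be the constant in \eqref{good}. The function $T=U+C-S_n$ is nonnegative and has mean $C$.
By \eqref{good},
$$
Y_n\geq\tilde Y+\tfrac12\En-\sum_{k=0}^rT(x_k)-(r+2)C,\qquad
\tilde Y:=\sum_{k=0}^rU(x_k)-\sum_{k=1}^rU(y_k).
$$
The variable $\tilde Y$ has mean zero and does not exceed $b=(2r+1)(2\En+C)$. With
$a=\frac12\En+1$ it follows that
$$
\mathsf P(\tilde Y\geq-a)\geq\frac a{a+b}\geq c_0,
$$
where $c_0>0$ is independent of $n$. By Markov's inequality, $\sum_kT(x_k)\leq2(r+1)C/c_0$
outside a set of measure at most $c_0/2$. Hence there is a constant $C'$ such that
\begin{equation}
\mathsf P(Y_n\geq-C')\geq c_0/2\qquad\text{for all $n$ in the sequence.}
\label{prob}\end{equation}

Let $\Omega$ be the set on which $Y_n\to-\infty$ along the sequence. A shift
$\omega_l\to\omega_l+\alpha$ moves each of the variable parameters by an integer multiple of
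$\alpha$. Since $\|n\alpha\|\to0$, we have
$$
S_n(x+\alpha)-S_n(x)=g(x+n\alpha)-g(x)\to0\qquad(x\notin\ZZ\alpha).
$$
So $\Omega$ is invariant, up to null sets, under a dense group of translations, and its measure
is $0$ or $1$. The value $1$ is excluded by \eqref{prob}. \hfill$\Box$

\section{Very-well-poised series}

The very-well-poised series \cite{Sp1} is
\begin{equation}
{}_{r+1}V_r(t_0;t_1,\ldots,t_{r-4};q,p)=\sum_{n=0}^\infty\frac{\theta(t_0q^{2n};p)}{\theta(t_0;p)}
\prod_{k=0}^{r-4}\frac{\theta(t_k;p;q)_n}{\theta(qt_0/t_k;p;q)_n}\,q^n,
\label{V}\end{equation}
where $t_1\cdots t_{r-4}=\pm t_0^{(r-5)/2}q^{(r-7)/2}$ with a fixed sign. It is the value $f(-1)$
of the series \eqref{f} with $w_k=qt_0/t_k$ for $0\leq k\leq r$ and with
$$
t_{r-3},\ t_{r-2},\ t_{r-1},\ t_r=qt_0^{1/2},\ -qt_0^{1/2},\ q(t_0/p)^{1/2},\ -q(pt_0)^{1/2}.
$$
Since $t_kw_k$ does not depend on $k$, the balancing condition gives $\mu=0$. For the last four
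indices $x_k\equiv y_k+\alpha$ and $2y_k\equiv x_0$ modulo $\Gamma$. Hence
\begin{equation}
\log R_0^{-1}=\sum_{k=0}^{r-4}\big(g_G(x_k)-g_G(x_0-x_k)\big),
\label{R0V}\end{equation}
and these four pairs of parameters lie outside $G$ whenever $x_0$ does. For a single circle,
\eqref{R0V} agrees with the corrected formula of \cite{Sp2}. For $r\geq6$ the series \eqref{V}
form a monomial family in the variables $u_0=t_0^{1/2}$ and $u_k=t_k$, $1\leq k\leq r-5$.
Corollary 4(c) and Theorem 7 now give the following statement.

\medskip
\textbf{Corollary 8}.
\begin{itemize}
\item[(a)] Let $G=\TT$ and $r\geq6$. Then $R_0=1$. For almost all parameters $R=e^{-\beta}$, the
terms of the series \eqref{V} do not tend to zero, and the series diverges.
\item[(b)] Let $G\neq\TT$, and let $x_0,\ldots,x_{r-4},y_1,\ldots,y_{r-4}$ lie outside $G$. Then
$R=R_0e^{-\beta}$, and \eqref{V} diverges if $R_0\leq1$. In particular, for $\beta=0$ the series
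\eqref{V} converges if and only if $R_0>1$.
\end{itemize}

\medskip
Part (b) settles the case of radius $1$ left open in \cite{Sp2}. The exceptional set in part (a)
is really present, whatever the arithmetic nature of $q$.

\medskip
\textbf{Proposition 9}. Let $G=\TT$ and $r\geq8$. The admissible parameters for which $R=\infty$
are dense in the parameter space of \eqref{V}. For them the non-terminating series \eqref{V}
converges absolutely.

\smallskip
\noindent\textit{Proof}. For $r\geq8$ the variables $u_1=t_1$ and $u_2=t_2$ are independent, and
every $w_k$ with $k\geq1$ contains a nonzero power of $u_0$. For $k=1,2$ let $\Sigma_{k,j}$ be the
set on which $u_kq^j\in p^\ZZ$. Since $G=\TT$, every open polydisc meets $\Sigma_{k,j}$ for
arbitrarily large $j$.

Let an open polydisc $\mathcal O$ meet $\Sigma_{1,j}$. Choose $j'>j$ such that $\mathcal O$ meets
$\Sigma_{1,j}\cap\Sigma_{2,j'}$. Varying $u_0$, we find a point of $\mathcal O$ in this
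intersection at which no denominator of \eqref{f} vanishes. There $c_n=0$ for all $n>j$. Hence in
some neighbourhood of this point
\begin{equation}
|c_n|<n^{-n}\qquad\text{for } j<n\leq j'.
\label{small}\end{equation}
None of the theta functions entering $c_{j'}$ vanishes identically on a component of
$\Sigma_{2,j'}$. Indeed, $\theta(t_2;p;q)_{j'}\neq0$ there because $\alpha$ has infinite order,
and all the other parameters except $w_0=q$ remain non-constant. So there is an open polydisc
$\mathcal O'$ meeting $\Sigma_{2,j'}$, with compact closure in $\mathcal O$, such that on this
closure \eqref{small} holds and none of these theta functions vanishes.

Repeat the construction with $\mathcal O'$ and $j'$, exchanging the roles of $u_1$ and $u_2$, and
so on. Any common point of the resulting nested polydiscs is admissible and satisfies
$|c_n|<n^{-n}$ for all $n>j$. \hfill$\Box$

\medskip
The formal residue expansion of the elliptic beta integral with parameters $s_1,\ldots,s_6$,
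$s_1\cdots s_6=pq$, was derived in \cite{Sp2}. It contains six series with base $q$,
\begin{equation}
{}_{10}V_9\big(s_a^2;\,(s_as_k)_{k\neq a};\,q,p\big),\qquad a=1,\ldots,6,
\label{six}\end{equation}
in each of which one of the parameters $s_as_k$ is divided by $p$ to restore the balancing
condition. It contains six more series with $p$ and $q$ interchanged. It was asked in \cite{Sp2}
whether, for $G\neq\TT$ and parameters off $G$, all the radii can exceed $1$. Write
$s_a=e^{2\pi i\zeta_a}$.

\medskip
\textbf{Corollary 10}. Let $G\neq\TT$. Suppose that $\zeta_a+\zeta_k\notin G$ for all $a,k$ and
that $\zeta_a-\zeta_k\notin G$ for $a\neq k$. Then at least one of the series \eqref{six}
diverges.

\smallskip
\noindent\textit{Proof}. Let $R_0^{(a)}$ be the Weyl radii of the six series, and put
$\varphi_a=\varphi(\zeta_a)$ and $\kappa=\pi\tau_2/|N+M\tau|^2$. From \eqref{gG}, \eqref{R0V} and
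the expansion $B_2(\{s\})=\sum_{j\geq1}\cos(2\pi js)/(\pi j)^2$ we get
\begin{align*}
-\sum_{a=1}^6\log R_0^{(a)}
&=\kappa\sum_{a,k=1}^6\big(B_2(\{\varphi_a-\varphi_k\})-B_2(\{\varphi_a+\varphi_k\})\big)\\
&=\frac{2\kappa}{\pi^2}\sum_{j=1}^\infty\frac1{j^2}\Big(\sum_{a=1}^6\sin2\pi j\varphi_a\Big)^2\geq0 .
\end{align*}
Thus $R_0^{(a)}\leq1$ for some $a$, and Corollary 8(b) applies. \hfill$\Box$

\section{Special cases without balancing}

Theorem 2 concerns a single Pochhammer symbol, so it applies to an arbitrary theta
hypergeometric series ${}_sE_r$, whose coefficients are
$$
c_n=\frac{\theta(t_0;p;q)_n\cdots\theta(t_{s-1};p;q)_n}
{\theta(q;p;q)_n\,\theta(w_1;p;q)_n\cdots\theta(w_r;p;q)_n}.
$$
The term $n\mu$ in \eqref{cn} is then replaced by
$$
\mathcal P(n)=\sum_{j=0}^{n-1}\Big(\sum_{k=0}^{s-1}\ell(x_k+j\alpha)-\sum_{k=0}^r\ell(y_k+j\alpha)\Big),
\qquad y_0=\alpha,
$$
which is a polynomial of degree at most $3$. Suppose that its leading term is $\varkappa n^\nu$
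with $\nu=2$ or $3$, and that $\gamma$ is finite at all the parameters other than $y_0$. Put
$$
\beta_\nu=\limsup_{n\to\infty}\frac{-\log_-\|n\alpha\|}{n^\nu}.
$$
By Theorem 2 and Corollary 4(a), $\log|c_n|=\mathcal P(n)-\Lambda_n(\alpha)+O(n)$. From
\eqref{Lalpha} and $Q\leq n$ we obtain $\limsup(-\Lambda_n(\alpha)/n^\nu)=\beta_\nu$. Hence
$$
\limsup_{n\to\infty}\,n^{-\nu}\log|c_n|=\varkappa+\beta_\nu .
$$
The series is entire if $\varkappa+\beta_\nu<0$, and it diverges for all $z\neq0$ if
$\varkappa+\beta_\nu>0$. This gives sharp thresholds for the two series for which sufficient
conditions of convergence in a disc were obtained in \cite[Section 6]{KS}. Let $|q|\neq1$.

\medskip
$\bullet$ \, The ${}_0E_0$-series $\sum_nz^n/\theta(q;p;q)_n$. Here $\nu=3$ and
$\varkappa=-\log^2|q|/(12\pi\tau_2)$. The series is entire if
$$
\beta_3<\frac{\log^2|q|}{12\pi\,\im\tau},
$$
and its radius of convergence is zero if the opposite strict inequality holds.

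\medskip
$\bullet$ \, The ${}_1E_0$-series $\sum_nz^n\,\theta(t_0;p;q)_n/\theta(q;p;q)_n$ with
$|t_0|\neq|q|$ and $\gamma(x_0)<\infty$. Here $\nu=2$ and
$\varkappa=\log|q|\log|t_0/q|/(4\pi\tau_2)$. The series is entire if
$$
\beta_2<\frac{\log|q|\,\log|q/t_0|}{4\pi\,\im\tau},
$$
and its radius of convergence is zero if the opposite strict inequality holds.

\end{document}
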